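\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{re}{Remark}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}

\title{The virtualization conjecture for alternating links, up to mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that two classical alternating links connected by an arbitrary
chain of generalized Reidemeister moves and virtualizations are Conway
mutants. In particular, two-bridge links connected in this way are
isotopic. The tool is a correction term defined for orientable atoms. We
also show that the concordance analogue of the virtualization conjecture is
false.
\end{abstract}

A virtual link diagram \cite{KaV} has crossings of two kinds, classical and
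virtual. Such diagrams are considered up to classical Reidemeister moves and
detour moves; a detour reroutes an arc which carries no classical crossings.
A {\em virtualization} flanks a classical crossing by two virtual ones so
that, in the Gauss diagram, its arrow is reversed and its sign is kept. By a
{\em chain} we mean a finite sequence of Reidemeister moves, detours and
virtualizations. Diagrams joined by a chain are called {\em $Z$-equivalent}.

If a chain without virtualizations joins two classical links, then they are
isotopic \cite{GPV,Kup}. The {\em virtualization conjecture} of Fenn,
Kauffman and Manturov (\cite{FKM}, see also \cite{IM}) asserts the same for
every chain. The known proofs of the first statement use either the link
group or a thickened surface containing the link, and virtualization changes
both. The finite type invariants of \cite{GPV} do not survive it either
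\cite{Chr}.

Manturov \cite{Man} constructed integral Khovanov homology of virtual links
from their atoms, which virtualization does not change. He concluded that
$Z$-equivalent classical links have the same Khovanov homology. This settles
the conjecture for the links which that homology detects, such as the unknot
\cite{KM} and the trefoils \cite{BS}. However, the rational Khovanov
homology of an alternating knot is determined by its Jones polynomial and
signature \cite{Lee}, and arbitrarily many two-bridge knots can share these
\cite{Kan}.

In the present paper we prove that {\bf $Z$-equivalent classical alternating
links are mutants}. There is no restriction on the chain: it may contain any
number of virtualizations and pass through diagrams which are neither
classical nor alternating. This is not the whole conjecture. We need both
ends of the chain to be alternating, and we do not decide whether distinct
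mutants can be $Z$-equivalent.

Greene \cite{Gr} showed that a non-split alternating link is determined up
to mutation, among alternating links, by the Heegaard Floer correction terms
\cite{OS} of its branched double cover. An atom comes with no such cover, so
we define a substitute directly. There are two key ideas. The first is to
{\bf double the lattice of cycles} of a state surface and to couple the two
copies by the intersection form. The second is to add a {\bf periodic
function} to the resulting indefinite quadratic form and to take a minimax.
The main properties of the construction are the following.

\begin{enumerate}

\item It uses only the atom, with a suitable orientation of its edges. Hence
it is invariant under virtualization.

\item It does not depend on the state, and it is invariant under
Reidemeister moves. Both facts come down to two identities for functions of
one variable.

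\item For a classical alternating diagram it gives the $d$-invariant of two
copies of the flow lattice of the Tait graph.

\end{enumerate}

Several ingredients are borrowed. State surfaces are taken from
\cite{DFKLS}, and a change of state is Chmutov's partial duality \cite{Chm}.
The reduction to orientable atoms is the parity argument of Viro and
Manturov, see \cite{KrM}. The minimax is the one used by Viterbo \cite{Vit}
for functions quadratic at infinity. The study of sublevel sets attached to
characteristic covectors goes back to N\'emethi's lattice cohomology
\cite{Nem}. For a checkerboard state of a planar diagram our function splits
into two functions built on the Goeritz form. We claim no novelty for that
classical case; the point is the extension to atoms and its consequences.

In the last section we show that virtualization does identify different
classical concordance classes.

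\section{Atoms. Source--sink orientations. State surfaces}

From now on a {\em crossing} is a classical crossing. The crossings of a
diagram are the vertices of a four-valent graph, its {\em frame}; we allow
circles without vertices as components of the frame. A diagram is {\em
connected} if its frame is. At every vertex we know which half-edges are
opposite, and which of the two smoothings is of type $A$ and which is of
type $B$. These data are equivalent to the {\em atom} of the diagram.
Detours and virtualizations do not change them \cite{Man}.

The link makes two {\em passages} through every crossing. A {\em zigzag
orientation} is an orientation of the edges and circles of the frame such
that every passage is a sink (both of its half-edges are incoming) or a
source (both are outgoing). Two zigzag orientations are either equal or
opposite on each component of the link. A crossing is {\em even} if one of
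its passages is a sink and the other is a source, and {\em odd} otherwise.
If all crossings are even, we have a {\em source--sink orientation}. A
classical diagram has one: colour its regions in the checkerboard way and
orient each edge as part of the boundary of a black region.

A Reidemeister move preserves the parity of the number of passages on each
strand in its disc. So a zigzag orientation before the move determines a
unique one after it, equal to the first outside the disc. Thus zigzag
orientations are transported along chains. An {\em even chain} is a chain
together with a transported zigzag orientation for which all crossings of
all diagrams are even.

Let $P$ be a partition of the set of components of a classical diagram $D$.
Denote by $D^P$ the diagram obtained by making virtual all crossings between
different blocks of $P$. If $P$ has more than one block, then $D^P$ is not
connected.

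\begin{lm}\label{parity}
Let $D$ and $D'$ be $Z$-equivalent classical diagrams. Then there is an even
chain from $D$ to $(D')^P$ for some partition $P$.
\end{lm}

\begin{proof}
Consider any chain from $D$ to a diagram $(D')^P$; at first $P$ has one
block. Transport a source--sink orientation of $D$ along it.

Consecutive passages on a strand have opposite types. Hence the crossing of
a first Reidemeister move is even, and the two crossings of a second move
have the same parity. A third move changes the types of all six passages, so
each of its crossings keeps its parity. Exactly three of the six passages
are sinks, so either none or two of these crossings are odd.

Now make all odd crossings virtual in all diagrams. By the previous
paragraph, every step of the chain either remains a move of the same kind or
becomes a detour. The diagram $D$ does not change.

Each block of $P$ forms a classical diagram, so $(D')^P$ has a source--sink
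orientation. The transported orientation agrees with it on some components
and is opposite to it on the others. The odd crossings of $(D')^P$ are
exactly those between these two sets of components. Therefore the new chain
ends at $(D')^{P'}$ for a partition $P'$.

We repeat this procedure. As long as there is an odd crossing, the total
number of crossings in the chain decreases. So we arrive at an even chain.
\end{proof}

Let $D$ be a diagram with a source--sink orientation, and let $s$ be a {\em
state}, that is, a choice of smoothing at every crossing. Put $\eta_c=1$ if
the smoothing at $c$ is of type $A$, and $\eta_c=-1$ if it is of type $B$.
Both smoothings join incoming half-edges to outgoing ones, so the circles of
$s$ are oriented. Fill each circle with an abstract oriented disc. For each
crossing, join its two smoothing arcs by a band, in such a way that the
orientation extends over the band. The result is the oriented {\em state
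surface} $S(D,s)$.

Choose a direction along every band. For $a\in H_1(S(D,s))$, let $a_c$ be
the algebraic number of times $a$ runs through the band of $c$. We write
$a\cdot b$ for the intersection number of two classes.

Surgery along an orientation-respecting band merges two circles if its ends
lie on different circles, and splits one circle into two otherwise. A change
of smoothing is such a surgery. In particular, a connected diagram has a
state with a single circle: if there are several circles, some crossing
joins two of them, and we change the smoothing there.

\section{Definition of the correction term}

A {\em decorated lattice} is a triple $(\Lambda,Q,\Phi)$. Here $\Lambda$ is
a free abelian group of finite rank, $Q(z)=\langle z,z\rangle$ for an
integral symmetric bilinear form on $\Lambda$, and $\Phi$ is a continuous
$\Lambda$-periodic real function on $\Lambda\otimes\R$.

Let $\{x\}=x-\lfloor x\rfloor$, and put
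$$\varphi(x)=\tfrac12\{x\}(1-\{x\}).$$
This function is continuous, even and $1$-periodic, and it vanishes on $\Z$.
The function $x^2/2+\varphi(x)$ is affine between consecutive integers.

With a state $s$ of $D$ we associate the decorated lattice $\cL(D,s)$ given
by $\Lambda=H\oplus H$, where $H=H_1(S(D,s);\Z)$, and
\begin{align}
Q(a,b)&=\sum_c\eta_c\,(a_c^2+b_c^2)+2\,a\cdot b,\label{Q}\\
\Phi(a,b)&=\sum_c\eta_c\,\bigl(\varphi(a_c)+\varphi(b_c)\bigr).\label{Phi}
\end{align}
The directions chosen on the bands play no role here.

We use reduced singular homology with coefficients in $\Z_2$, including
degree $-1$. Thus $\tilde H_{-1}(X)$ is $\Z_2$ for empty $X$ and zero
otherwise. For a continuous function $F$ on a real vector space, its {\em
minimax} $m(F)$ is the infimum of those $t$ for which the map
$$\tilde H_*(\{F<r\})\longrightarrow\tilde H_*(\{F<t\})$$
is zero for all sufficiently negative $r$. Clearly $m(F+k)=m(F)+k$ for a
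constant $k$. If $F$ attains a global minimum, then $m(F)=\min F$.

Let $(\Lambda,Q,\Phi)$ be a decorated lattice whose form is non-degenerate,
of signature $\sigma$. Let $\Lambda^*\subset\Lambda\otimes\R$ be the dual
lattice. An element $\chi\in\Lambda^*$ is {\em characteristic} if
$\langle\chi,z\rangle\equiv Q(z)\pmod 2$ for all $z\in\Lambda$. Denote by
$C$ the set of characteristic elements modulo $2\Lambda$. The group
$\Lambda^*/\Lambda$ acts simply transitively on $C$ by $\chi\mapsto\chi+2x$.
Put
\begin{equation}
F_\chi(z)=\tfrac12\,Q(z-\chi/2)+\Phi(z),\qquad
d(\chi)=2\,m(F_\chi)-\frac{\sigma}{4}.\label{d}
\end{equation}
The minimax is finite: it is $0$ when $\Phi=0$, and adding $\Phi$ moves it
by at most $\max|\Phi|$, as one sees from the inclusions of sublevel sets.
Since $\Phi$ is periodic, changing $\chi$ by an element of $2\Lambda$ only
translates the argument of $F_\chi$. So $d$ is a function on $C$. We call it
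the {\em correction term}.

Two correction terms are {\em isomorphic} if there is a bijection between
the sets $C$ which preserves $d$ and is equivariant with respect to an
isomorphism of the groups $\Lambda^*/\Lambda$.

For a positive definite lattice $\Lambda$ without decoration, its {\em
$d$-invariant} in the sense of \cite{Gr} is the function
$$d_\Lambda(\chi)=\min_{z\in\Lambda}\frac{Q(\chi-2z)-{\rm rk}\,\Lambda}{4}$$
on $C$, with the same notion of isomorphism. The {\em flow lattice} $\cF(G)$
of a graph $G$ is $H_1(G;\Z)$ with the form $\sum_e a_e^2$, the sum being
taken over the edges.

Let $D$ be a connected classical alternating diagram, regarded on the
sphere. Colour its regions so that the circles of the all-$A$ state $s_A$
bound the black ones. The {\em Tait graph} $G$ of $D$ has the black regions
as vertices and the crossings as edges.

\begin{lm}\label{alt}
For such a diagram, with either of its two source--sink orientations, the
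lattice of $\cL(D,s_A)$ is $\cF(G)\oplus\cF(G)$, and the correction term is
the $d$-invariant of this lattice.
\end{lm}

\begin{proof}
The state surface is a neighbourhood of $G$ in the sphere, so its
intersection form vanishes. All $\eta_c$ equal $1$. This gives the first
claim and shows that $F_\chi$ attains a minimum.

Take a minimum point $(a,b)$ with as few non-integer coordinates $a_c,b_c$
as possible. Suppose there is one, say among the $a_c$. The total flow at
each vertex is zero, so no vertex meets exactly one half-edge with
non-integer flow. Hence the edges with non-integer flow contain a cycle
$\gamma$. The function $\lambda\mapsto F_\chi(a+\lambda\gamma,b)$ is affine
on an interval around $0$, which extends in both directions until one more
coordinate becomes an integer. Having a minimum at $0$, it is constant
there. This contradicts the choice of $(a,b)$.

So the minimum is attained on the lattice, where $\Phi=0$. Thus
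$m(F_\chi)=\frac18\min_{z\in\Lambda}Q(\chi-2z)$, and (\ref{d}) gives the
second claim.
\end{proof}

\section{Formulation and proof of the main theorem}

Two links are {\em mutants} if they are related by a finite, possibly empty,
sequence of Conway mutations. Orientations of links are disregarded.

\begin{thm}\label{main}
$Z$-equivalent classical alternating links are mutants. More precisely, any
two $Z$-equivalent connected reduced classical alternating diagrams are
related by mutations of diagrams.
\end{thm}

We shall deduce this from the invariance of the correction term.

\begin{thm}\label{inv}
Let $D_0,\dots,D_N$ be an even chain. Suppose that $D_0$ is connected and
that $\cL(D_0,s)$ is non-degenerate for some state $s$. Then all $D_j$ are
connected, and the decorated lattices of all their states are non-degenerate
and have isomorphic correction terms.
\end{thm}

We begin with two lemmas which do not involve diagrams. Define
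\begin{align*}
\Psi_1(u;x)&=\varphi(u+x)+\varphi(x),\\
\Psi_2(u;x,y)&=\varphi(u+x)+\varphi(u+y)-\varphi(u+x+y)
+\varphi(x)+\varphi(y)-\varphi(x-y).
\end{align*}
Call a function on $\R$ a {\em valley} if it is non-increasing to the left
of some point and non-decreasing to the right of it.

\begin{lm}\label{valley}
For all real $x,y$ and for $k=1,2$, the function
$h_k(u)=\frac12(u-\frac12)^2+\Psi_k$ is a valley with minimum $\frac18$.
\end{lm}

\begin{proof}
By periodicity we may assume $0\le x,y<1$. Then
$\frac12(\frac12-x)^2=\frac18-\varphi(x)$. Outside the integers we have
$\varphi'(t)=\frac12-t+\lfloor t\rfloor$. Hence, outside a discrete set,
$$h_1'(u)=\lfloor u+x\rfloor-x,\qquad
h_2'(u)=\lfloor u+x\rfloor+\lfloor u+y\rfloor-\lfloor u+x+y\rfloor.$$
Both derivatives lie between $\lfloor u+x\rfloor-1$ and
$\lfloor u+x\rfloor$. So they are non-positive for $u<1-x$ and non-negative
for $u>1-x$. Finally, $\Psi_1=\Psi_2=\varphi(x)$ at $u=1-x$, whence
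$h_k(1-x)=\frac18$.
\end{proof}

Let $(\Lambda,Q,\Phi)$ be a decorated lattice, let $\varepsilon=\pm1$, let
$k\in\{1,2\}$, and let $x,y\colon\Lambda\to\Z$ be linear forms. The
decorated lattice $\Lambda\oplus\Z$ with
$$\tilde Q(z,u)=Q(z)+\varepsilon u^2,\qquad
\tilde\Phi(z,u)=\Phi(z)+\varepsilon\Psi_k,$$
where $\Psi_k$ is evaluated at $u$ and $x(z),y(z)$, is called a {\em
blow-up} of $(\Lambda,Q,\Phi)$. The form $\tilde Q$ is non-degenerate if and
only if $Q$ is.

\begin{lm}\label{blow}
A non-degenerate decorated lattice and its blow-up have isomorphic
correction terms.
\end{lm}

\begin{proof}
The map $\chi\mapsto(\chi,1)$ is a bijection between the sets $C$,
equivariant under the obvious identification of the groups
$\Lambda^*/\Lambda$. Write $F=F_\chi$. By Lemma \ref{valley},
$$F_{(\chi,1)}(z,u)=F(z)+\varepsilon g(z,u)+\frac{\varepsilon}{8},$$
where $g$ is continuous and each $g(z,\cdot)$ is a valley with minimum $0$.
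Since $\Psi_k$ is bounded, $g\to\infty$ as $|u|\to\infty$, uniformly in $z$.
The signature grows by $\varepsilon$. So by (\ref{d}) it suffices to prove
that $m(F+\varepsilon g)=m(F)$. Put $X_t=\{F+\varepsilon g<t\}$.

Let $\varepsilon=1$. The open set $X_t$ projects onto $\{F<t\}$, and the
fibres are intervals. A partition of unity glues local constant sections
into a global section, and $X_t$ deformation retracts onto it along the
fibres. So the projections are homotopy equivalences. They commute with the
inclusions of sublevel sets, and the claim follows.

Let $\varepsilon=-1$. Let $U_t^+$ be the set of points $(z,u)$ such that the
whole ray $\{z\}\times[u,\infty)$ lies in $X_t$. Define $U_t^-$ in the same
way with $(-\infty,u]$. These sets are open, because the minimum of $g$ on
such a ray depends continuously on $(z,u)$. The valley property gives
$$U_t^+\cup U_t^-=X_t,\qquad U_t^+\cap U_t^-=\{F<t\}\times\R.$$
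By increasing $u$, any compact subset of $U_t^+$ can be moved within $U_t^+$
into a convex set of the form $(\mbox{ball})\times[u_0,\infty)\subset
U_t^+$. Hence $U_t^+$ has zero reduced homology, and so does $U_t^-$. The
Mayer--Vietoris sequence now gives isomorphisms
$$\tilde H_{j+1}(X_t)\cong\tilde H_j(\{F<t\})$$
in all degrees, commuting with the inclusions. The definition of $m$ is
insensitive to a shift of degree, so the claim follows again.
\end{proof}

Call two decorated lattices {\em equivalent} if they are related by
isomorphisms, blow-ups and inverse operations. The next lemma is the reason
for doubling the lattice.

\begin{lm}\label{state}
For a diagram $D$ with a source--sink orientation, the decorated lattices of
all states are equivalent.
\end{lm}

\begin{proof}
Let $s$ and $s'$ differ at one crossing $c$. Exchanging them if necessary,
we may assume that $c$ joins two different circles of $s$. Their discs and
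the band of $c$ together form a disc bounded by a circle of $s'$. Therefore
$S(D,s')$ is obtained from $S(D,s)$ by attaching a new band to the two free
sides of the old band of $c$.

Let $\gamma$ be the closed curve which runs along the new band and returns
across the old one. Then
$$H_1(S(D,s'))=H_1(S(D,s))\oplus\Z\gamma.$$
Orient $\gamma$ so that $\gamma\cdot a=a_c$ for $a\in H_1(S(D,s))$. The
class $a+\alpha\gamma$ runs $\alpha$ times through the new band, and through
the bands of the other crossings as $a$ does. Moreover,
$$(a+\alpha\gamma)\cdot(b+\beta\gamma)=a\cdot b+\alpha b_c-\beta a_c.$$
If $\eta$ is the sign of $c$ in $s$, then its sign in $s'$ is $-\eta$.
Introduce the integral coordinates $u=\alpha-\eta b_c$ and
$v=\beta+\eta a_c$. At the point $(a+\alpha\gamma,b+\beta\gamma)$, formulas
(\ref{Q}) and (\ref{Phi}) for $s'$ give
\begin{align*}
Q'&=Q(a,b)-\eta(a_c^2+b_c^2+\alpha^2+\beta^2)+2\alpha b_c-2\beta a_c\\
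&=Q(a,b)-\eta u^2-\eta v^2,\\
\Phi'&=\Phi(a,b)-\eta\bigl(\varphi(a_c)+\varphi(b_c)+\varphi(\alpha)
+\varphi(\beta)\bigr)\\
&=\Phi(a,b)-\eta\Psi_1(u;\eta b_c)-\eta\Psi_1(v;-\eta a_c).
\end{align*}
So $\cL(D,s')$ is obtained from $\cL(D,s)$ by two blow-ups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Detours and virtualizations change none of our data. Consider a Reidemeister
move of the chain, and suppose that the diagram before the move is connected
and has non-degenerate forms. By Lemmas \ref{blow} and \ref{state}, it is
enough to show that the next diagram is connected, and to find one state of
each of the two diagrams such that the decorated lattices are equivalent.
Only a second move which removes crossings can destroy connectedness.

\smallskip
{\em The first move.} Let $D$ have a curl at $c$, and let $D'$ be the
diagram without it. Extend a state $s'$ of $D'$ to the state $s$ of $D$ in
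which the curl is a separate circle. Then $S(D,s)$ is $S(D',s')$ with one
more disc attached by a single band. The homology is the same and
$a_c=b_c=0$. Hence $\cL(D,s)=\cL(D',s')$.

\smallskip
{\em The second move.} Let $D$ have a bigon with crossings $c,c'$, and let
$D'$ be the diagram without it. In whichever direction the move is made, $D$
is connected. Extend a state $s'$ of $D'$ to the state $s$ of $D$ in which
the bigon is a separate circle. Then $\eta_c=-\eta_{c'}$. The disc of the
bigon and its two bands form one long band $R$. Every cycle has
$a_c=a_{c'}$, if both bands are directed along $R$. So the terms of $c$ and
$c'$ cancel in (\ref{Q}) and in (\ref{Phi}). Surgery along $R$ turns the
remaining circles of $s$ into the circles of $s'$.

Suppose that $D'$ is connected. Choose $s'$ with a single circle. Then $R$
joins two different discs and forms a single disc with them. So
$S(D,s)=S(D',s')$ and $\cL(D,s)=\cL(D',s')$.

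Suppose that $D'$ is not connected; then $D$ is the diagram before the move.
The two strands of the move lie in different connected components of $D'$,
and therefore on different circles of $s'$. So both ends of $R$ are attached
to one disc, and $R$ forms an annulus with it. The core $\gamma$ of this
annulus separates $S(D,s)$, since its two sides correspond to different
components of $D'$. Thus $\gamma\cdot a=0$ for all $a$. The curve $\gamma$
runs once through $R$ and through no other band. Hence $(\gamma,0)$ is a
non-zero vector orthogonal to the whole lattice. This contradicts
non-degeneracy, so this case does not occur.

\smallskip
{\em The third move.} Let $D,D'$ be the two diagrams. Colour the regions
inside the disc of the move in the checkerboard way, identically near its
boundary, so that the triangle of $D$ is black. Then the triangle of $D'$ is
white. Inside the disc a source--sink orientation is determined by the
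direction of one edge. So, for a suitable orientation of the disc, the edges
of both diagrams are oriented as the boundaries of the black regions.

Choose states $s,s'$ which agree outside the disc and separate the black
corners at the crossings inside it. In both diagrams there are three black
regions adjacent to the boundary of the disc. In $S(D,s)$ they are joined by
three {\em legs} to the disc of the triangle. In $S(D',s')$ they are joined
to each other by three bands, numbered $1,2,3$, which surround the white
triangle. Filling in this triangle turns $S(D',s')$ into $S(D,s)$. We obtain
a surjection
$$p\colon H_1(S(D',s'))\to H_1(S(D,s))$$
which preserves intersection numbers and the coordinates at all other
crossings. Its kernel is generated by the boundary $\tau$ of the white
triangle.

Direct the three bands along $\tau$, and let $a_1,a_2,a_3$ be the
corresponding coordinates of a class $a$. Let $\{i,j,k\}=\{1,2,3\}$. The two
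strands which cross at band $k$ in $D'$ cross in $D$ at the leg leading to
the black region between bands $i$ and $j$. The class $p(a)$ runs
$\pm(a_i-a_j)$ times through this leg. The move interchanges black and white
corners at each of its crossings, so the sign of this leg is $-\eta_k$.

The tangle of a third move is not alternating, so the signs $\eta_k$ are not
all equal. We number the bands so that
$(\eta_1,\eta_2,\eta_3)=(\varepsilon,\varepsilon,-\varepsilon)$. Put
$$u=a_1+a_2-a_3,\qquad x=a_3-a_2,\qquad y=a_3-a_1.$$
The forms $x,y$ vanish on $\tau$, so they are integral linear forms on
$H_1(S(D,s))$. Since $u(\tau)=1$, the pair $(p,u)$ identifies
$H_1(S(D',s'))$ with $H_1(S(D,s))\oplus\Z$. The three bands of $D'$ have
$$\mbox{coordinates }\ u+x,\ u+y,\ u+x+y\quad\mbox{and signs }\
\varepsilon,\ \varepsilon,\ -\varepsilon,$$
and the three legs of $D$ have
$$\mbox{coordinates }\ \pm x,\ \pm y,\ \pm(x-y)\quad\mbox{and signs }\
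-\varepsilon,\ -\varepsilon,\ \varepsilon.$$
Therefore, when we pass from $D$ to $D'$, the terms in $a$ of (\ref{Q})
change by
$$\varepsilon\bigl((u+x)^2+(u+y)^2-(u+x+y)^2+x^2+y^2-(x-y)^2\bigr)
=\varepsilon u^2,$$
and those of (\ref{Phi}) change by $\varepsilon\Psi_2(u;x,y)$. The same
holds for $b$, while $a\cdot b$ does not change. So $\cL(D',s')$ is obtained
from $\cL(D,s)$ by two blow-ups.
\end{proof}

To finish, we need three published results.

\begin{enumerate}

\item[(i)] If $G,G'$ are loopless $2$-edge-connected graphs whose flow
lattices have isomorphic $d$-invariants, then $\cF(G)\cong\cF(G')$
\cite[Theorem 1.2]{Gr}.

\item[(ii)] Two connected reduced alternating diagrams whose Tait graphs
have isomorphic flow lattices are related by mutations of diagrams
\cite[Theorems 1.1 and 1.2, and Section 1.2]{Gr}. The convention for the
black regions is immaterial as long as it is the same for both diagrams,
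since we may take mirror images of both.

\item[(iii)] A positive definite lattice has a unique decomposition into an
orthogonal sum of indecomposable sublattices (Eichler's theorem, see
\cite[Chapter II, \S6]{MH}).

\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a connected classical alternating diagram, and let $D'$ be any
classical diagram $Z$-equivalent to it. Lemma \ref{parity} gives an even
chain from $D$ to some $(D')^P$. By Lemma \ref{alt}, Theorem \ref{inv}
applies to this chain. So $(D')^P$ is connected, and $P$ has only one block.
We conclude that $D'$ is connected and that the correction terms of $D$ and
$D'$ are isomorphic.

Now let both diagrams be reduced and alternating. Their Tait graphs $G,G'$
are connected and have neither loops nor bridges. By Lemma \ref{alt}, the
lattices $\cF(G)\oplus\cF(G)$ and $\cF(G')\oplus\cF(G')$ have isomorphic
$d$-invariants. In particular $G$ and $G'$ have the same number of spanning
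trees, this number being the determinant of the flow lattice. So if one of
the graphs has no edges, neither has the other, and we are done.

Otherwise, observe that $\cF(G)\oplus\cF(G)$ is the flow lattice of two
copies of $G$ glued at a vertex, and that this graph is loopless and
$2$-edge-connected. By (i),
$$\cF(G)\oplus\cF(G)\cong\cF(G')\oplus\cF(G').$$
By (iii), every indecomposable lattice occurs in $\cF(G)$ and in $\cF(G')$
with the same multiplicity. So $\cF(G)\cong\cF(G')$, and by (ii) the
diagrams are related by mutations.

Finally, take two arbitrary $Z$-equivalent alternating links, with reduced
alternating diagrams $D,D'$ which need not be connected. A chain matches the
components of the two links. If we erase a set of components from all its
diagrams, we again get a chain. Let $E$ be a connected piece of $D$. By the
first paragraph, the components of $D'$ matched with those of $E$ form a
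connected diagram, so they lie in one connected piece $E'$ of $D'$. By
symmetry, all components of $E'$ are matched with components of one piece of
$D$, which must be $E$. Hence the connected pieces of $D$ and $D'$ are
$Z$-equivalent in pairs. They are therefore mutants in pairs, and so are
their split unions.
\end{proof}

\begin{cor}
Let $L,L'$ be $Z$-equivalent classical alternating links. Suppose that $L$
is a two-bridge link, or that $L$ has a connected reduced alternating
diagram admitting no non-trivial mutation. Then $L$ and $L'$ are isotopic.
\end{cor}

\begin{proof}
The second case is immediate. For the first, mutants have homeomorphic
oriented branched double covers, and a two-bridge link is determined by this
cover \cite{HR}.
\end{proof}

\begin{re}
Theorem \ref{inv} applies to every classical link of non-zero determinant.
For a checkerboard state, (\ref{Q}) is the sum of two copies of a Goeritz
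form. So $\Lambda^*/\Lambda$ is the sum of two copies of the first homology
group of the branched double cover. Consequently this group is preserved by
$Z$-equivalence of such links, alternating or not.
\end{re}

\section{Post Scriptum}

The correction term takes the same value on mutant alternating diagrams. The
word ``mutants'' cannot be removed from Theorem \ref{main} by this method,
and the virtualization conjecture itself remains open.

Its four-dimensional analogue, on the other hand, fails. A virtual knot is
{\em virtually slice} if it can be turned into the unknot by Reidemeister
moves, detours, births, deaths and oriented saddles which together trace out
an annulus. Boden and Nagel \cite{BN} proved that a virtually slice
classical knot is slice. We show that this becomes false once
virtualizations are allowed.

Consider a {\em strongly negative amphichiral} knot, that is, one which can
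be drawn as a long knot $\kappa\colon\R\to\R^3$ with
$\kappa(-t)=-\kappa(t)$.

\begin{thm}\label{conc}
Every strongly negative amphichiral knot has a classical diagram which
becomes virtually slice after half of its crossings are virtualized.
\end{thm}

\begin{proof}
After a small symmetric perturbation, the projection of $\kappa$ to the
horizontal plane is a diagram with no crossing at the origin. Suppose that
the point with parameter $t$ passes over the point with parameter $t'$. Then
$|t|$ and $|t'|$ are distinct and non-zero, and there is a second crossing
at which $-t'$ passes over $-t$. The tangent vectors at opposite parameters
are equal, so the two crossings have opposite signs.

Virtualize one crossing in each such pair, say the second. Now $t$ passes
over $t'$, and $-t$ passes over $-t'$, and the signs are still opposite.

We slice the resulting symmetric Gauss diagram in the way Turaev slices
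ribbon virtual strings \cite{Tur}. Let $t_1<\dots<t_n$ be the positive
parameters of all passages; we may assume $n>0$. For $1\le j<n$ choose
$r_j\in(t_j,t_{j+1})$ and, after a detour, make an oriented saddle joining
$-r_j$ to $r_j$. We get $n$ circles, and the $j$-th one carries only the
passages $t_j$ and $-t_j$. In each pair of crossings the two overpasses are
now adjacent, and so are the two underpasses. Hence all pairs are removed by
detours and second Reidemeister moves. Then $n-1$ deaths leave the unknot.
The surface is connected and has $n-1$ saddles and $n-1$ deaths, so it is an
annulus.
\end{proof}

For example, the figure-eight knot is $Z$-equivalent to a virtually slice
knot, although it is not slice, its determinant being $5$. Miller \cite{Mil}
constructed strongly negative amphichiral knots of arbitrarily large
topological slice genus, and Theorem \ref{conc} applies to all of them. So a
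proof of the full virtualization conjecture will have to use some property
of isotopies which concordances do not have.

\end{document}
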